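\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wole}{\preccurlyeq}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\Asso}{\operatorname{Asso}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\defn}[1]{\emph{#1}}

\title{Removing facets of the $s$-permutahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Ceballos and Pons that the $s$-associahedron can be obtained from a geometric realization of the $s$-permutahedron by removing facets. This works for every realization whose edges point in the usual root directions, and we parametrize these realizations. We also treat weak compositions with zeros, for which the $s$-associahedron is an induced subcomplex of the resulting subdivision. Finally, the same construction realizes all $s$-permutree quotients of the $s$-weak order, and gives a recursion for their numbers of faces.
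\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper is about the geometric relation between two complexes introduced by Ceballos and Pons~\cite{CP1,CP2}. For a weak composition $s$, the \defn{$s$-permutahedron} $\Perm(s)$ consists of the pure intervals of the $s$-weak order, and the \defn{$s$-associahedron} $\Asso(s)$ consists of those of the $s$-Tamari lattice. Figure~\ref{fig} shows both for $s=(0,2,2)$.

\begin{figure}[h]
\begin{tikzpicture}[x={(0.48cm,0.26cm)},y={(0cm,0.5cm)},thick]
\draw (6,-6)--(0,0)--(0,2)--(2,2)--(8,-4)--(8,-6);
\draw (0,1)--(1,1)--(1,2) (1,1)--(7,-5) (3,-3)--(3,1);
\draw[red,dashed] (6,-6)--(8,-6) (7,-6)--(7,-5)--(8,-5);
\begin{scope}[xshift=6cm]
\draw (0,0)--(0,2)--(2,2)--(8,-4)--(8,-8)--cycle;
\draw (0,1)--(1,1)--(1,2) (1,1)--(8,-6) (3,-3)--(3,1);
\end{scope}
\end{tikzpicture}
\caption{Removing the dashed walls of $\Perm(0,2,2)$ and prolonging the others gives $\Asso(0,2,2)$. The coordinates are those of Examples~\ref{ex:perm} and~\ref{ex:asso}.}
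\label{fig}
\end{figure}

For $s=(1,\dots,1)$ these are the permutahedron and the associahedron, and the second is obtained from the first by deleting facet inequalities~\cite{SS,Lod}. This construction was extended to Cambrian lattices by Hohlweg and Lange~\cite{HL}, and to permutree lattices by Pilaud and Pons~\cite{PiP}. Albertin, Pilaud and Ritter~\cite{APR} showed that it can start from any polytope whose normal fan is the braid fan.

For general $s$, the main theorem of~\cite{CP2} states that $\Perm(s)$ is a combinatorial complex. It is followed by three conjectures. The first two say that the faces are polytopes and that they subdivide a polytope combinatorially equivalent to the zonotope $Z(s)=\sum_{a<c}s(c)[e_a,e_c]$. Such subdivisions were constructed by Gonz\'alez D'Le\'on, Morales, Philippe, Tamayo Jim\'enez and Yip~\cite{GMPTY} when $s$ has no zeros, and by Philippe and Pilaud~\cite{PhP} for all~$s$. The latter also realize all lattice quotients of the $s$-weak order, by Minkowski sums. The approach of~\cite{GMPTY} has since been extended to framing lattices~\cite{FCB}.

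The third conjecture~\cite[Conjecture~3.1.3]{CP2} says that, if $s(i)>0$ for all $i\ge2$, then $\Asso(s)$ can be obtained from some realization of $\Perm(s)$ by removing facets. To our knowledge, it was known for general $s$ only in dimensions at most $3$~\cite{CP2}. Our purpose is to prove it in a stronger form. Call a realization of $\Perm(s)$ a \defn{root realization} if the rotation at a tree-ascent $(a,c)$ always moves the vertex by a positive multiple of $e_a-e_c$.

\begin{maintheorem}
Let $s$ be a weak composition. Then $\Perm(s)$ has root realizations, and every root realization $K$ subdivides a polytope with the normal fan of $Z(s)$. Moreover:
\begin{enumerate}
\item If $s(i)>0$ for all $i\ge 2$, a realization of $\Asso(s)$ is obtained from $K$ by removing facets.
\item For arbitrary $s$, removing facets from $K$ gives a subdivision in which the $s$-Tamari trees label distinct vertices, and the subcomplex induced on these vertices realizes $\Asso(s)$.
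\item For arbitrary $s$, the complex of pure intervals of any $s$-permutree quotient of the $s$-weak order has a realization obtained from $K$ by removing facets.
\end{enumerate}
\end{maintheorem}

Removing facets from a subdivision is described in~\cite{CP2} through examples. We require three things (Definition~\ref{def:removal}): the underlying polytope loses some facet inequalities and keeps the others, every new interior cell prolongs an old cell, and the two complexes are the bounded faces of two polyhedra related by deleting facet inequalities.

The paper has three parts. Part~1 describes all root realizations by height functions (Theorem~\ref{thm:realization}). Part~2 proves the Removal Theorem for $s$-permutree quotients (Theorem~\ref{thm:removal}) and counts their faces (Proposition~\ref{prop:count}). Part~3 applies it to the $s$-associahedron (Theorem~\ref{thm:asso}).

Several of our tools come from earlier work. When $s$ has no zeros, our cuts are the routes of the $s$-oruga graph, and our subdivision is the tropical one of~\cite{GMPTY}, which builds on~\cite{DKK,CPS}. The insertion in Section~\ref{sec:line} is a variant, with variable widths, of the insertion algorithm of~\cite{PhP}; up to conventions, its regions form their $s$-foam. The existence statement in Part~1 is therefore known. We include its proof because Part~2 relies on each step. The main new ingredient is the operator $h\mapsto h^\delta$ of Section~\ref{sec:removal}, which breaks cuts into pieces. It is related in spirit to the M-moves on framed graphs, see~\cite{BC}.

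\part{The $s$-permutahedron}

\section{The $s$-weak order (background)}

Fix a weak composition $s=(s(1),\dots,s(n))$. If $s(n)=0$, the root of every tree has a single child and can be deleted. We therefore assume $s(n)>0$ and $n\ge2$. We write $s^+(c)=\max(s(c),1)$, $e_J=\sum_{a\in J}e_a$, $x(J)=\sum_{a\in J}x_a$ and $V=\{x\in\R^n: x([n])=0\}$.

\subsection{Trees, gaps and slots}
An \defn{$s$-decreasing tree} $T$ is a plane rooted tree with internal nodes $1,\dots,n$, in which $c$ has $s(c)+1$ children and labels decrease away from the root. A child means a whole subtree. The first child is the \defn{left} child, the last is the \defn{right} child, and the others are \defn{middle} children. The spaces between consecutive children of $c$ are the \defn{gaps} $(c,1),\dots,(c,s(c))$.

For $a<c$, the \defn{cardinality} $\#_T(c,a)$ is the number of gaps of $c$ to the left of $a$. The cardinalities determine $T$. Those that arise from trees are characterized by the bounds $0\le\#_T(c,a)\le s(c)$ and by conditions on triples of nodes~\cite[Proposition~1.6]{CP1}. One of these is \defn{transitivity}: if $a<b<c$ and $\#_T(b,a)>0$, then $\#_T(c,a)\ge\#_T(c,b)$.

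The \defn{$s$-weak order} $\wole$ compares cardinalities entrywise. It is a congruence uniform lattice, hence semidistributive~\cite[Theorems~1.21 and~1.40]{CP1}.

Let $T_{>a}$ be the tree formed by the nodes larger than $a$. Its leaves and gaps alternate from left to right. The tree $T$ is built by inserting $n,n-1,\dots,1$ in this order, each node $a$ at a leaf of $T_{>a}$. We call this leaf the \defn{slot} of $a$.

\subsection{Tree-ascents and pure intervals}
In these terms, $(a,c)$ is a \defn{tree-ascent} of $T$ if the gap immediately to the right of the slot of $a$ belongs to $c$, and either $s(a)=0$ or the right child of $a$ is empty. In particular, $a$ determines $c$. The \defn{rotation} at $(a,c)$ adds one to $\#_T(c,a)$, and to $\#_T(c,a')$ for every $a'$ in a middle child of $a$. Rotations are the cover relations of the $s$-weak order~\cite[Lemma~1.29 and Theorem~1.32]{CP1}.

A \defn{pure interval} of a finite lattice is an interval from an element to the join of some of its upper covers (singletons are included). For a set $A$ of tree-ascents of $T$, let $T+A$ be the join of $T$ and the corresponding rotated trees. By~\cite[Lemma~1.2.2]{CP2}, the intervals $[T,T+A]$ are the faces of $\Perm(s)$.

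\section{Root realizations of the $s$-permutahedron}

\subsection{Cuts and heights}
The \defn{inner layers} are the elements of $\Lambda=\{(k,t):k\in[n],\ 0<t<s(k)\}$; they index the middle children. The layer $(k,t)$ has \defn{level} $k$. We add an \defn{outer layer} $\circ$, of level $n+1$.

\begin{definition}
A \defn{cut} is a pair $p=(\lambda,J)$, where $\lambda$ is a layer of level $k$ and $J\subseteq[k-1]$. The cuts $(\circ,\varnothing)$ and $(\circ,[n])$ are \defn{trivial}. A \defn{height function} is a real function $h$ on cuts that vanishes on the trivial ones.
\end{definition}

We write $a\in p$ for $a\in J$, and $p\cup X=(\lambda,J\cup X)$. For $a\in[k-1]\setminus J$ we set $\partial_ah(p)=h(p\cup\{a\})-h(p)$. For $c\le\min(k,n)$ we define
\[
p_c=\begin{cases}0&\text{if }c\in J,\\ s(c)&\text{if }c<k\text{ and }c\notin J,\\ t&\text{if }\lambda=(c,t).\end{cases}
\]

\begin{definition}\label{def:admissible}
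Let $(\lambda,J)$ be a cut of level larger than $c$, with $c\notin J$. Two consecutive terms of the sequence
\begin{equation}\label{eq:steps}
(\lambda,J\cup\{c\}),\quad \bigl((c,1),J\cap[c-1]\bigr),\ \dots,\ \bigl((c,s(c)-1),J\cap[c-1]\bigr),\quad(\lambda,J)
\end{equation}
form a \defn{$c$-step} $p\to p'$. If $s(c)\le1$, the sequence has just two terms. A height function $h$ is \defn{admissible} if, for every $c$-step $p\to p'$ and every $a<c$ with $a\notin p$, the number $\partial_ah(p')-\partial_ah(p)$ is positive when $s(c)>0$ and zero when $s(c)=0$.
\end{definition}

\begin{lemma}\label{lem:explicit}
Let $\omega_c=\prod_{d>c}(1+s(d))$. The following height function is admissible, where $k$ is the level of $p$:
\[
h(p)=\sum_{a\in p}\ \sum_{a<c\le\min(k,n)}\omega_c\,p_c .
\]
\end{lemma}

\begin{proof}
For $p=(\lambda,J)$ we have $\partial_ah(p)=\sum_{a<d\le\min(k,n)}\omega_dp_d-\omega_as(a)\,|J\cap[a-1]|$. Up to a common additive constant, its values along~\eqref{eq:steps} are
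\[
E,\quad\omega_c,\ \dots,\ (s(c)-1)\omega_c,\quad s(c)\omega_c+E,
\]
where $0\le E\le\sum_{d>c}\omega_ds(d)=\omega_c-1$. This sequence is strictly increasing if $s(c)>0$ and constant if $s(c)=0$.
\end{proof}

\subsection{The Realization Theorem}
Let $h$ be a height function, and let $\cC$ be a set of cuts meeting every inner layer. Define
\begin{equation}\label{eq:Pf}
P_\cC=\{x\in V: x(J)\le h(\circ,J)\text{ for all }(\circ,J)\in\cC\},\qquad
f_\cC(x)=\sum_{\lambda\in\Lambda}\ \max_{(\lambda,J)\in\cC}\bigl(x(J)-h(\lambda,J)\bigr).
\end{equation}
Let $K_\cC$ be the subdivision of $P_\cC$ into the domains of linearity of $f_\cC$ and their faces. When $\cC$ is the set of all cuts, we write $P$, $f$ and $K$.

\begin{theorem}[Realization Theorem]\label{thm:realization}
Let $h$ be admissible.
\begin{enumerate}
\item $P$ is a polytope with the same normal fan as $Z(s)$.
\item The vertices $v_T$ of $K$ are indexed by the $s$-decreasing trees, and the vertex sets of the cells are the pure intervals. The cell $[T,T+A]$ has dimension $|A|$. Furthermore,
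\begin{equation}\label{eq:root}
v_{T'}-v_T\in\R_{>0}(e_a-e_c)\quad\text{whenever $T'$ is the rotation of $T$ at $(a,c)$.}
\end{equation}
\end{enumerate}
Conversely, every family of points $v_T\in V$ satisfying~\eqref{eq:root} arises in this way from an admissible height function.
\end{theorem}

A family in $\R^n$ satisfying~\eqref{eq:root} lies in a translate of $V$, so this describes all root realizations. The proof occupies the next two sections.

\begin{example}\label{ex:perm}
Take $s=(0,2,2)$ and the heights of Lemma~\ref{lem:explicit}. Then $P$ is the hexagon given by $0\le x_1\le8$, $-6\le x_2\le2$ and $0\le x_1+x_2\le4$, and
\[
f(x)=\max(0,\,x_1-3)+\max(0,\,x_1-7,\,x_2-1,\,x_1+x_2-2).
\]
The subdivision $K$ is on the left of Figure~\ref{fig}.
\end{example}

\section{Insertion on a line}\label{sec:line}

\subsection{The labeled line}
Let $y\in\R^n$ and $w\in\R^\Lambda_{\ge0}$, and put $\bar w_c=\sum_tw_{c,t}$. Start from the real line with every point labeled $(\circ,\varnothing)$. For $c=n,n-1,\dots,1$, \defn{insert} $c$ as follows.
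\begin{enumerate}
\item Add $c$ to the label of every point to the left of $y_c$.
\item Translate the part of the line to the right of $y_c$ by $\bar w_c$.
\item Fill the hole with consecutive intervals of lengths $w_{c,1},\dots,w_{c,s(c)-1}$, and label the points of the $t$-th interval by $((c,t),\varnothing)$.
\end{enumerate}
We ignore the finitely many endpoints. For a nontrivial cut $p$, let $\mu_{y,w}(p)$ be the length of the set of points whose final label is $p$. For any height function $h$, define
\[
H^h(y,w)=\sum_{p\text{ nontrivial}}\mu_{y,w}(p)\,h(p).
\]
To $p=(\lambda,J)$ we associate $g_p=(e_J,e_\lambda)\in\R^n\times\R^\Lambda$, where $e_\circ=0$. We write $\sim$ for equality modulo $\R(\one,0)$.

\begin{lemma}\label{lem:mu}
Each $\mu_{y,w}(p)$ is a continuous, piecewise linear, positively homogeneous function of $(y,w)$, invariant under $\sim$. Moreover,
\[
(y,w)\sim\sum_p\mu_{y,w}(p)\,g_p\qquad\text{and}\qquad H^h(g_p)=h(p).
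\]
\end{lemma}

\begin{proof}
Let $p=(\lambda,J)$ have level $k$. A point created in the layer $\lambda$ at position $\theta$ ends with label $p$ if and only if, for every $c<k$, the number $\theta+\sum_{c<b<k,\,b\notin J}\bar w_b$ is smaller than $y_c$ when $c\in J$ and larger when $c\notin J$. These $\theta$ form a bounded intersection of half-lines whose endpoints are linear in $(y,w)$. This gives the first sentence.

The layer $\lambda\in\Lambda$ has total length $w_\lambda$. Just before $a$ is inserted, the labels containing $a+1$ are those to the left of $y_{a+1}$. The labels that receive $a$ are those to the left of $y_a$, and labels created afterwards contain neither. Hence $y_a-y_{a+1}=\sum_p\mu_{y,w}(p)(\one_{a\in p}-\one_{a+1\in p})$, which proves the first formula.

If $(y,w)=g_p$, the interval $(0,1)$ ends with label $p$ and the rest of the line has trivial labels. This proves the second formula.
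\end{proof}

\subsection{Crossing a mark}
When $c$ is inserted, we place a \defn{mark} $(c,r)$ at $y_c+w_{c,1}+\dots+w_{c,r-1}$ for each $r\in[s^+(c)]$. Marks move with the line. Just before $a<c$ is inserted, the mark $(c,r)$ is at
\begin{equation}\label{eq:position}
y_c+w_{c,1}+\dots+w_{c,r-1}+\sum_b\bar w_b,
\end{equation}
where $b$ runs over the nodes $a<b<c$ inserted to its left.

A pair $a<c$ is \defn{tied} if $y_a-y_c=\sum_{\lambda\in S}w_\lambda$ for some $S\subseteq\Lambda$. We call $(y,w)$ \defn{generic} if all widths are positive and no pair is tied. In that case no node is inserted on a mark, labels are constant between consecutive marks, and the labels on the two sides of a mark of $c$ form a $c$-step.

When $s(c)>0$, we identify the marks of $c$ with its gaps. The insertion of a generic $(y,w)$ then builds a tree $T(y,w)$. Just before $a$ is inserted, the intervals between consecutive gaps are the leaves of $T(y,w)_{>a}$, and the slot of $a$ is the one containing $y_a$. The level $k$ of a point is the lowest node having it in a middle child, or $n+1$ if there is none. If its label is $p$ and an inserted node $c$ satisfies $c\le k$, then $p_c$ is the number of gaps of $c$ to the left of the point.

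A small change of $y_a$ moves the marks of $a$ and no other mark. Thus, at a generic point,
\begin{equation}\label{eq:gradient}
\frac{\partial H^h}{\partial y_a}=\sum_{r=1}^{s^+(a)}\Bigl(h\bigl(\text{final label left of }(a,r)\bigr)-h\bigl(\text{final label right of }(a,r)\bigr)\Bigr).
\end{equation}
We use the notation
\[
\ell_h(p,p';X,Y)=h(p'\cup X)-h(p'\cup Y)-h(p\cup X)+h(p\cup Y).
\]

\begin{lemma}[Crossing Lemma]\label{lem:crossing}
Suppose that all widths are positive and that $(a,c)$ is the only tied pair of $(y,w)$. Let $T^\pm$ and $v^\pm$ be the tree and the gradient of $H^h(\cdot,w)$ at $y^\pm=y\pm\varepsilon e_a$, for small $\varepsilon>0$.
\begin{enumerate}
\item If $a$ is not inserted on a mark, then $T^+=T^-$ and $v^+=v^-$.
\item Otherwise, $a$ is inserted on a mark of $c$. Let $p\to p'$ be the labels on its two sides just before this insertion. For $y^-$, let $X$ consist of $a$ and the smaller nodes inserted to the right of the first mark of $a$, and let $Y$ consist of the smaller nodes inserted to the right of its last mark. Then
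\[
v^+-v^-=\ell_h(p,p';X,Y)\,(e_a-e_c).
\]
If $s(c)=0$ then $T^+=T^-$. If $s(c)>0$ then $T^+$ is the rotation of $T^-$ at the tree-ascent $(a,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the marks come in the same order for $y^-$ and $y^+$, with the same labels between them.

In the second case, let $(c,r)$ be the mark, and compare the two lines after the insertion of $a$. For $y^-$, the mark $(c,r)$ follows the last mark of $a$ at distance $\varepsilon$. For $y^+$, it precedes the first mark of $a$ at distance $\varepsilon$. The positions of all other marks agree up to $2\varepsilon$. No other pair is tied, so by induction every later node is inserted into corresponding intervals of the two lines, and never into the interval of length~$\varepsilon$.

It follows that the only nodes changing side with respect to a mark of a larger node are $a$ and the nodes inserted between its marks. They pass the mark $(c,r)$. If $s(a)$ and $s(c)$ are positive, the short interval is the right child of $a$ in $T^-$, which is therefore empty. This proves the claims on trees.

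In~\eqref{eq:gradient}, the labels in the layers $(a,t)$ are the same for $y^-$ and $y^+$. The other two terms are $h(p\cup X)-h(p\cup Y)$ for $y^-$, and $h(p'\cup X)-h(p'\cup Y)$ for $y^+$. This gives the $a$-th coordinate of $v^+-v^-$. Since $H^h$ is continuous, $v^+-v^-$ is a multiple of $e_a-e_c$.
\end{proof}

We call the second situation an \defn{$(a,c)$-crossing}, and $\ell_h(p,p';X,Y)$ its \defn{crossing number}. Note that $Y\subseteq X\subseteq[a]$ and $a\in X\setminus Y$.

\begin{lemma}\label{lem:sign}
Let $h$ be admissible, let $p\to p'$ be a $c$-step with no element in $[a]$, where $a<c$, and let $Y\subsetneq X\subseteq[a]$. Then $\ell_h(p,p';X,Y)$ is positive if $s(c)>0$ and zero if $s(c)=0$.
\end{lemma}

\begin{proof}
Add the elements of $X\setminus Y$ to $Y$ one at a time. This writes $\ell_h$ as a nonempty sum of terms $\partial_{a'}h(p'\cup Y')-\partial_{a'}h(p\cup Y')$, and each $p\cup Y'\to p'\cup Y'$ is a $c$-step.
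\end{proof}

\subsection{The region of a tree}
Now take $w=\one$. Given a tree $T$, the positions~\eqref{eq:position} of the gaps bounding the slot of $a$ have the form $y_c+\text{constant}$, with constants determined by $T$. Let $\sigma_T\subseteq\R^n$ be the polyhedron in which each $y_a$ lies weakly between these two positions. Each node contributes at most one \defn{lower} and one \defn{upper} inequality. For generic $y$, we have $y\in\sigma_T$ if and only if $T(y,\one)=T$.

\begin{lemma}\label{lem:regions}
The regions $\sigma_T$ are full-dimensional, cover $\R^n$, and have disjoint interiors. Two of them meet in codimension one if and only if the trees are related by a rotation. For any set of upper covers of $T$, or any set of lower covers, some point of $\sigma_T$ lies on the corresponding facets and on no other facet.
\end{lemma}

\begin{proof}
Let $A$ be a set of tree-ascents of $T$. Choose $y_n,\dots,y_1$ in turn, with $y_a$ at the right end of its slot if $a$ starts an ascent in $A$, and strictly inside the slot otherwise. A leaf of length zero appears only as the right child of a node $a$ that starts an ascent in $A$ and has $s(a)>0$. Such a leaf is not the slot of any node, so these choices are possible. The tight inequalities at $y$ are exactly the upper inequalities given by~$A$.

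Taking $A=\varnothing$ gives the first sentence. For $A=\{(a,c)\}$ we can arrange that no other pair is tied, so $\sigma_T$ meets the region of the rotated tree in codimension one by Lemma~\ref{lem:crossing}. The same lemma gives the converse. Lower covers are handled by exchanging left and right.
\end{proof}

\begin{corollary}\label{cor:convex}
Let $h$ be any height function. If all its crossing numbers are nonnegative, then $H^h$ is convex on $\R^n\times\R^\Lambda_{\ge0}$. If those with $s(c)=0$ vanish, then $H^h(\cdot,\one)$ is affine on each $\sigma_T$.
\end{corollary}

\begin{proof}
The function $H^h$ is continuous, and linear on each chamber of the arrangement of tie hyperplanes. By Lemma~\ref{lem:crossing}, it is convex on every segment with positive widths that meets these hyperplanes one at a time. Such segments are dense. For the second claim, no node is inserted on a gap when $y$ is interior to $\sigma_T$, so the gradient does not jump there.
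\end{proof}

\section{Proof of the Realization Theorem}

Let $h$ be admissible and $H=H^h$. By Lemma~\ref{lem:sign} and Corollary~\ref{cor:convex}, $H$ is convex and $H(\cdot,\one)$ has a constant gradient $v_T$ on each $\sigma_T$. These gradients satisfy~\eqref{eq:root}. A maximal domain of linearity is a convex union of regions, and adjacent regions have different gradients. So the maximal domains are the regions $\sigma_T$ themselves.

\subsection{Duality}
We state the next lemma in a form that also applies in Part~2.

\begin{lemma}\label{lem:duality}
Let $G$ be a convex, positively homogeneous, piecewise linear function on $\R^n\times\R^\Lambda_{\ge0}$, invariant under $\sim$, with $G(g_p)=h(p)$ for all $p\in\cC$. Suppose that for each $y$ there are weights $\nu_y(p)\ge0$ on the nontrivial cuts of $\cC$ such that
\[
(y,\one)\sim\sum\nu_y(p)g_p\qquad\text{and}\qquad G(y,\one)=\sum\nu_y(p)h(p).
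\]
Then $G(y,\one)=\max_{x\in P_\cC}\bigl(\langle x,y\rangle-f_\cC(x)\bigr)$, and $P_\cC$ is a polytope with support function $G(\cdot,0)$.
\end{lemma}

\begin{proof}
The weights in each inner layer sum to one. So, for $x\in P_\cC$,
\begin{equation}\label{eq:weak}
\langle x,y\rangle-G(y,\one)=\sum_{p=(\lambda,J)}\nu_y(p)\bigl(x(J)-h(p)\bigr)\le f_\cC(x).
\end{equation}
Conversely, there is a linear form $(y',w')\mapsto\langle x,y'\rangle-\langle u,w'\rangle$ that is at most $G$ and equals $G$ at $(y,\one)$. Invariance under $\sim$ gives $x\in V$. Evaluating at $g_p$ gives $x(J)-u_\lambda\le h(\lambda,J)$ for all $(\lambda,J)\in\cC$, where $u_\circ=0$. Hence $x\in P_\cC$ and $f_\cC(x)\le\sum_\lambda u_\lambda$, so equality holds in~\eqref{eq:weak} for this $x$.

Since $f_\cC$ is Lipschitz and the maximum is finite for every $y$, the polyhedron $P_\cC$ is bounded. Its support function is $\lim_{N\to\infty}G(Ny,\one)/N=G(y,0)$.
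\end{proof}

In this situation we use the standard duality for regular subdivisions, see~\cite[Chapter~1]{Jos}. The cells of $K_\cC$ are the sets $C(y)$ of maximizers in Lemma~\ref{lem:duality}. The set $C(y)$ is the subdifferential of $G(\cdot,\one)$ at $y$, and its vertices are the gradients on the maximal domains of linearity containing $y$. Sending a face $\tau$ of the complex of these domains to $C(y)$, for $y$ in the relative interior of $\tau$, is an inclusion-reversing bijection, and $\dim C(y)=n-\dim\tau$.

By Lemma~\ref{lem:mu}, this applies to $G=H$ and the set of all cuts. Thus $K$ has vertices $v_T$, its graph is the Hasse diagram of the $s$-weak order, and the vertex sets of its cells are the sets $\{T:y\in\sigma_T\}$.

The support function $H(\cdot,0)$ of $P$ is linear on each chamber of the braid arrangement, with partial derivatives $\partial_ah(\circ,\{b:y_b>y_a\})$. Across $y_a=y_c$, with $a<c$, this derivative jumps by a number $\partial_ah(\circ,J)-\partial_ah(\circ,J\cup\{c\})$. By admissibility, the jump is nonzero if and only if $s(c)>0$. This proves Theorem~\ref{thm:realization}(1).

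\subsection{Cells are pure intervals}
We say that $T$ \defn{agrees} with a cut $p$ of level $k$ if, for all $a<c\le\min(k,n)$, we have $\#_T(c,a)\ge p_c$ when $a\in p$ and $\#_T(c,a)\le p_c$ when $a\notin p$. Every tree agrees with the trivial cuts.

\begin{lemma}\label{lem:agree}
We have $y\in\sigma_T$ if and only if $T$ agrees with every cut $p$ such that $\mu_{y,\one}(p)>0$.
\end{lemma}

\begin{proof}
Let $m(y)$ be the sum of $\mu_{y,\one}(p)$ over the cuts with which $T$ does not agree. This function is continuous. For generic $y\in\sigma_T$, a point receives $a$ exactly when it lies to the left of $y_a$, and counting gaps shows that $T$ agrees with its label. So $m$ vanishes on $\sigma_T$.

Suppose $y\notin\sigma_T$, and let $a$ be the largest node with a violated inequality. Say $y_a$ exceeds the right end of its slot by $\eta>0$; the other case is symmetric. Approximate $y$ by generic points that satisfy the inequalities of all nodes larger than $a$. For such a point, consider a position on the line between the right end of the slot and $y_a$. It lies in a leaf $L$ of $T_{>a}$ to the right of the slot, and its final label $p$ contains $a$.

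Let $(c,r)$ be the gap immediately to the left of $L$. Then $c$ is the lowest ancestor of $L$ not having $L$ in its left child, so $c$ is at most the level of $p$. Since $p_c=r>\#_T(c,a)$, the tree $T$ does not agree with $p$. Passing to the limit gives $m(y)\ge\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}(2)]
The linear form $-\sum_a ax_a$ increases along every rotation. Hence each cell has a least and a greatest tree. Agreeing with a cut amounts to upper and lower bounds on cardinalities. So by Lemma~\ref{lem:agree}, the vertex set of each cell is an interval.

Let $A$ be a set of tree-ascents of $T$. By Lemma~\ref{lem:regions}, there is a cell $F$ whose edges at $v_T$ are exactly those of $A$. Their directions $e_a-e_c$ have distinct indices $a$, so they are independent and $\dim F=|A|$. Any cell containing these edges contains $F$. In particular, every cell is obtained in this way from its least tree. We have $F=[T,T']$ with $U:=T+A\wole T'$, and it remains to prove $T'=U$. We may assume $A\ne\varnothing$.

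The atoms of $[T,U]$ are the rotations given by $A$. For each atom $R$, semidistributivity provides a greatest element $\kappa(R)$ of $[T,U]$ that is not above $R$. It is above all the other atoms. An element of $[T,U]$ strictly above $\kappa(R)$ is therefore above every atom, and equals $U$. Thus each $\kappa(R)$ is a lower cover of $U$. Their meet is above no atom, so it is $T$.

By Lemma~\ref{lem:regions}, some cell $F'$ has greatest tree $U$ and contains all the $\kappa(R)$. Being an interval, it contains $[T,U]$, hence all edges of $F$ at $v_T$. So $F\subseteq F'$ and $T'\wole U$.
\end{proof}

\subsection{Every root realization comes from heights}

\begin{lemma}\label{lem:attain}
Let $h$ be any height function. Each number $\partial_ah(p)$ is the value of $\partial H^h/\partial y_a$ at a generic point $(y,\one)$. Each difference $\partial_ah(p')-\partial_ah(p)$ in Definition~\ref{def:admissible} is the crossing number of an $(a,c)$-crossing with $w=\one$.
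\end{lemma}

\begin{proof}
Follow a point $\theta$ of the layer of $p$ from its creation. Insert each further node $d>a$ to the right of $\theta$ if $d\in p$, and to the left otherwise. Insert $a$ at $\theta$. Insert each $d<a$ to the right of all marks of $a$ if $d\in p$, and to the left of all of them otherwise. These choices can be made generically, and then~\eqref{eq:gradient} telescopes to $\partial_ah(p)$.

For the $r$-th step of~\eqref{eq:steps}, do the same with the cut $(\lambda,J)$, but insert $c$ at $\theta$ and follow the mark $(c,r)$ from then on. This gives a crossing with $Y=J\cap[a-1]$ and $X=Y\cup\{a\}$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:realization}]
Suppose first that $s$ has no zeros. Let $\mathcal E$ be the vector space of families $v_T\in V$ satisfying~\eqref{eq:root} with $\R$ in place of $\R_{>0}$. By Lemma~\ref{lem:crossing} and Corollary~\ref{cor:convex}, taking gradients defines a linear map from height functions to $\mathcal E$. We claim that it is surjective. By Lemma~\ref{lem:attain}, a function in its kernel is constant on each layer. If $M$ is the number of cuts, the rank is therefore at least $M-2-|\Lambda|$.

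If $T$ has two lower covers, then $v_T$ is determined by their positions, since the two edges are not parallel. Hence $\dim\mathcal E\le n-1+j$, where $j$ is the number of trees with exactly one lower cover.

Reading the gaps from left to right encodes a tree by a word with $s(c)$ letters $c$ for each $c$, and no larger letter between two equal letters. Lower covers correspond to descents~\cite[Section~2]{GMPTY}. A word with one descent consists of two weakly increasing runs. There are two cases.
\begin{itemize}
\item Some letter $k$ occurs in both runs. Then $k$ is the largest letter of the first run, so it is unique. The word is determined by the cut $((k,t),J)$, where $t$ counts the letters $k$ in the first run and $J\neq\varnothing$ is the set of smaller letters in the second run.
\item No letter occurs in both runs. The word is determined by the set of letters in the second run, which is none of the $n+1$ sets $\{i+1,\dots,n\}$.
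\end{itemize}
So $j\le M-|\Lambda|-(n+1)$ and $\dim\mathcal E\le M-2-|\Lambda|$. This proves the claim.

Now let $s$ be arbitrary and let $(v_T)$ satisfy~\eqref{eq:root}. The cuts, the marks and the functions $H^h$ are the same for $s$ and $s^+$. The map $y\mapsto v_{T(y,\one)}$ is constant on the generic points of each region of $s^+$. By Lemma~\ref{lem:crossing}, at an $(a,c)$-crossing it jumps by a positive multiple of $e_a-e_c$ if $s(c)>0$, and does not jump if $s(c)=0$. By the claim for $s^+$, it is the gradient of $H^h(\cdot,\one)$ for some height function $h$. This $h$ is admissible for $s$ by Lemma~\ref{lem:attain}.
\end{proof}

\part{Removing facets}

\section{The $s$-permutree quotients}

We use the following facts on finite lattices~\cite[Section~9-5]{Rea}. An equivalence relation is a congruence if and only if its classes are intervals and the maps to the bottom and to the top of the class preserve order. The quotient is isomorphic to the subposet of bottom elements. A cover relation is either contracted or sent to a cover relation. The upper covers of a class correspond bijectively to the upper covers of its top element.

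Analogues of permutree congruences for the $s$-weak order are studied in~\cite{PhP} in terms of arcs. We work with the following direct description.

\begin{definition}
A \defn{decoration} is a pair $\delta=(D^-,D^+)$ of subsets of $\{b:s(b)>0\}$, not necessarily disjoint. The rotation of $T$ at $(a,c)$ is \defn{$\delta$-contracted} if there is $b$ with $a<b<c$ such that
\[
b\in D^-\text{ and }\#_T(b,a)=s(b),\qquad\text{or}\qquad b\in D^+\text{ and }\#_T(b,a)=0.
\]
Let $\equiv_\delta$ be the equivalence relation generated by these rotations.
\end{definition}

\begin{proposition}\label{prop:congruence}
The relation $\equiv_\delta$ is a lattice congruence, and it contracts no other rotation. If $D^+=\varnothing$, its bottom elements are the trees with $\#_T(c,a)\le\#_T(c,b)$ for all $a<b<c$ such that $b\in D^-$.
\end{proposition}

\begin{proof}
Fix $b$ with $s(b)>0$, and let $R(T)=\{a<b:\#_T(b,a)=s(b)\}$. Declare $T'$ equivalent to $T$ if their cardinalities agree except on pairs $(c,a)$ with $c>b$ and $a\in R(T)$.

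The nodes of $R(T)$ form the subtrees hanging from the leaves of $T_{>b-1}$ to the right of the last gap of $b$. The cardinalities among these nodes define a single tree on $R(T)$, since the conditions on triples are inherited. Remove the nodes of $R(T)$ from $T$, and graft this tree either as the right child of $b$ or at the rightmost leaf of $T_{>b-1}$. This gives two trees $T_\downarrow$ and $T^\uparrow$ equivalent to $T$. For $a<b<c$ they satisfy
\[
\#_{T_\downarrow}(c,a)=\min\bigl(\#_T(c,a),\#_T(c,b)\bigr),\qquad
\#_{T^\uparrow}(c,a)=\begin{cases}s(c)&\text{if }a\in R(T),\\ \#_T(c,a)&\text{otherwise.}\end{cases}
\]
By transitivity, the class of $T$ is $[T_\downarrow,T^\uparrow]$. Both formulas are monotone in $T$, so we have a congruence. It contracts the rotation at $(a,c)$ exactly when $a<b<c$ and $a\in R(T)$. Exchanging left and right gives a congruence for the condition $\#_T(b,a)=0$.

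Take the join of these congruences over $b\in D^-$ and $b\in D^+$ respectively. If it contracts a cover $T\lessdot T'$, apply $U\mapsto(U\vee T)\wedge T'$ to a chain of equivalences from $T$ to $T'$. This shows that one of the congruences contracts the cover. Classes are intervals, so the join is generated by its contracted covers and equals $\equiv_\delta$.

Finally, a tree is a bottom element if and only if none of its lower covers is contracted. So it is a bottom element for the join if and only if it is one for each $b$.
\end{proof}

We call the quotient by $\equiv_\delta$ an \defn{$s$-permutree quotient}.

\section{The Removal Theorem}\label{sec:removal}

\subsection{Statement}

\begin{definition}\label{def:removal}
Let $K$ and $K'$ be polytopal subdivisions of full-dimensional polytopes $P$ and $P'$ in $V$. We say that $K'$ is \defn{obtained from $K$ by removing facets} if the following hold.
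\begin{enumerate}
\item[(R1)] Every facet inequality of $P'$ is a facet inequality of $P$.
\item[(R2)] Every cell of $K'$ not contained in the boundary of $P'$ contains a cell of $K$ of the same dimension.
\item[(R3)] There are polyhedra $Q,Q'\subseteq V\times\R$ whose complexes of bounded faces project isomorphically onto $K$ and $K'$, such that every facet inequality of $Q'$ is a facet inequality of $Q$.
\end{enumerate}
\end{definition}

By (R1) and (R2), every cell of codimension one of $K'$ spans the same hyperplane as a cell of $K$. So no hyperplane is created or moved. For trivial subdivisions this is the usual notion.

Fix a decoration $\delta$, and let $p=(\lambda,J)$ be a cut of level $k$. A \defn{break} of $p$ is a node $b<k$ in $(D^-\setminus J)\cup(D^+\cap J)$. A \defn{switch} of $p$ is an index $j\in[k-2]$ such that exactly one of $j$ and $j+1$ lies in $J$. If $\lambda$ is inner, we also count $k-1$ as a switch.

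\begin{definition}
A cut is \defn{$\delta$-valid} if it has no break $b$ and switches $j,j'$ with $j<b\le j'$. We write $P^\delta$, $f^\delta$ and $K^\delta$ for the objects given by~\eqref{eq:Pf} when $\cC$ is the set of $\delta$-valid cuts.
\end{definition}

\begin{theorem}[Removal Theorem]\label{thm:removal}
Let $h$ be admissible and let $\delta$ be a decoration.
\begin{enumerate}
\item The vertices of $K^\delta$ are indexed by the classes of $\equiv_\delta$, and the vertex sets of its cells are the pure intervals of the quotient. Each set $A$ of upper covers of a class gives a different cell, of dimension $|A|$.
\item $K^\delta$ is obtained from $K$ by removing facets.
\end{enumerate}
\end{theorem}

\subsection{Breaking a cut into pieces}
Let $b_1>\dots>b_m$ be the breaks of $p=(\lambda,J)$, and put $b_0=k$ and $b_{m+1}=0$. For $0\le i\le m$, the \defn{piece} $p^i$ is the following cut. Its layer is $\lambda$ if $i=0$, and $\circ$ otherwise. A node $d$ below the level of that layer belongs to $p^i$ if and only if the point of $[b_{i+1},b_i]$ nearest to $d$ belongs to $J$. In other words, we keep $J$ between two consecutive breaks and extend it constantly beyond them. Define
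\[
h^\delta(p)=\sum_{i=0}^m h(p^i).
\]

\begin{lemma}\label{lem:pieces}
All pieces are valid, and $\sum_ig_{p^i}\sim g_p$. If $p$ is valid, then $h^\delta(p)=h(p)$. If all pieces of $p$ in the outer layer are trivial, then $p$ is valid.
\end{lemma}

\begin{proof}
The switches of $p^i$ are the switches $j$ of $p$ with $b_{i+1}\le j<b_i$. The piece has no break strictly between $b_{i+1}$ and $b_i$, so it is valid. Each difference $\one_{j\in p}-\one_{j+1\in p}$ is reproduced by one piece and vanishes for the others. This gives $\sum_i g_{p^i}\sim g_p$.

The cut $p$ is valid if and only if all its switches go to one piece. That piece is then $p$, and the others are trivial. Finally, trivial pieces have no switches. So if all outer pieces are trivial, all switches go to $p^0$.
\end{proof}

In particular, $h^\delta$ is a height function. The key step is to compute the signs of its crossing numbers.

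\begin{proposition}\label{prop:key}
Let $h$ be admissible. The crossing number of $h^\delta$ at an $(a,c)$-crossing is positive if $s(c)>0$ and the rotation is not $\delta$-contracted. It is zero otherwise.
\end{proposition}

\begin{proof}
Use the notation of Lemma~\ref{lem:crossing}. The four cuts $p\cup X$, $p\cup Y$, $p'\cup X$ and $p'\cup Y$ have level at least $c$, and the same set $I$ of elements strictly between $a$ and $c$. For $a<b<c$ we have $\#_{T^-}(b,a)=p_b$. So, when $s(c)>0$, the rotation is $\delta$-contracted if and only if these cuts have a break strictly between $a$ and~$c$.

Suppose that $b$ is such a break. The pieces above $b$ depend only on the choice of $p$ or $p'$. The pieces below $b$ depend only on the choice of $X$ or $Y$. All terms of $\ell_{h^\delta}(p,p';X,Y)$ then cancel.

Suppose that there is no such break. Each of the four cuts has one piece whose interval contains $[a,c]$, and the other pieces cancel as before. Hence
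\begin{equation}\label{eq:central}
\ell_{h^\delta}(p,p';X,Y)=\ell_h(\bar p,\bar p';\bar X,\bar Y).
\end{equation}
Here $\bar X\subseteq[a]$ is obtained by extending $X$ constantly below its largest break in $[a]$. The cut $\bar p$ is obtained by extending $p$ constantly above its smallest break $b\ge c$ and moving it to the outer layer. If the break in question does not exist, nothing is changed. We define $\bar Y$ and $\bar p'$ in the same way.

\emph{Claim 1: $\bar Y\subsetneq\bar X$.} We have $a\in\bar X\setminus\bar Y$. If neither $X$ nor $Y$ has a break in $[a]$, we are done. Otherwise, let $b$ be the largest break of either. The inclusion holds on $[b,a]$, where nothing changes. Since $Y\subseteq X$, either $b\in D^-\setminus Y$ or $b\in D^+\cap X$. In the first case $\bar Y\cap[b]=\varnothing$, and in the second case $[b]\subseteq\bar X$.

\emph{Claim 2: some sequence of $d$-steps with $d\ge c$, including a $c$-step, leads from $\bar p$ to $\bar p'$. If $s(c)=0$, a single $c$-step suffices.} We distinguish four cases.
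\begin{itemize}
\item Let $s(c)\ge2$. At least one of $p,p'$ has level $c$, and cuts of level $c$ are unchanged. A cut of level larger than $c$ keeps a level larger than $c$ and keeps its elements in $[c]$. So $\bar p\to\bar p'$ is a $c$-step.
\item Let $s(c)\le1$ and $c\notin D^-\cup D^+$. Then $p=p'\cup\{c\}$ and both cuts have the same breaks. So $\bar p=\bar p'\cup\{c\}$, which is a $c$-step.
\item Let $s(c)=1$ and $c\in D^-$. Then $\bar p'=(\circ,I)$. Start from $\bar p$ and delete $c$ by a $c$-step. If the layer is inner, of level $k$, follow $k$-steps to the outer cut with the same set. Then delete each element $d>c$ by a chain of $d$-steps.
\item Let $s(c)=1$ and $c\in D^+\setminus D^-$. Then $\bar p=(\circ,I\cup[c,n])$. Let $k$ be the level of $\bar p'$. Delete the elements $d>c$ with $d\ne k$ and $d\notin\bar p'$. If $k\le n$, follow $k$-steps to the layer of $\bar p'$. We reach $\bar p'\cup\{c\}$ and finish with a $c$-step.
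\end{itemize}
The right side of~\eqref{eq:central} is the sum of $\ell_h(q,q';\bar X,\bar Y)$ over the steps $q\to q'$ of this sequence. By Claim~1 and Lemma~\ref{lem:sign}, it is positive if $s(c)>0$ and zero if $s(c)=0$.
\end{proof}

\subsection{Proof of the Removal Theorem}
Write $H=H^h$ and $H^\delta=H^{h^\delta}$. By Proposition~\ref{prop:key} and Corollary~\ref{cor:convex}, $H^\delta$ is convex and $H^\delta(\cdot,\one)$ is affine on each region. Two adjacent regions have the same gradient exactly when the rotation is $\delta$-contracted. Maximal domains of linearity are convex, so they are the unions of the regions $\sigma_T$ over the classes of $\equiv_\delta$.

Let $\nu_y$ be obtained from $\mu_{y,\one}$ by giving the weight of each cut to each of its nontrivial pieces. By Lemmas~\ref{lem:mu} and~\ref{lem:pieces}, Lemma~\ref{lem:duality} applies to $H^\delta$ and the valid cuts. Thus
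\begin{equation}\label{eq:dualdelta}
H^\delta(y,\one)=\max_{x\in P^\delta}\bigl(\langle x,y\rangle-f^\delta(x)\bigr).
\end{equation}
We write $C(y)$ and $C^\delta(y)$ for the cells of $K$ and $K^\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:removal}(1)]
By duality, the vertices of $K^\delta$ are the classes and its edges are the cover relations of the quotient. The vertex set of $C^\delta(y)$ is the image of the pure interval $\{T:y\in\sigma_T\}$. The quotient map sends intervals onto intervals and preserves joins, so this image is a pure interval.

Conversely, let $T$ be the top of a class. A set of upper covers of the class corresponds to a set $A$ of tree-ascents of $T$, and the associated pure interval is the image of $[T,T+A]$. So it is the vertex set of a cell. If $R$ is a rotation of $T$ at an ascent outside $A$, then $R\wedge(T+A)=T\not\equiv_\delta R$, so the class of $R$ is not in this image. The edges of the cell at its least vertex are therefore those of $A$, and their directions are independent.
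\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}(2)]
We have $P\subseteq P^\delta$ and $f^\delta\le f$. By~\eqref{eq:dualdelta}, this gives $H(\cdot,\one)\le H^\delta(\cdot,\one)$. Both polytopes are full-dimensional in $V$, because $s(n)>0$.

(R1). The crossing numbers take finitely many values, and those of $h^\delta$ vanish whenever those of $h$ do. By Corollary~\ref{cor:convex}, $NH-H^\delta$ is convex for large $N$. Hence $H^\delta(\cdot,0)$ is linear on every cone on which $H(\cdot,0)$ is linear. That is, the normal fan of $P$ refines that of $P^\delta$.

A facet inequality of $P^\delta$ has the form $x(J)\le h(\circ,J)$. By the refinement, $e_J$ is also a facet normal of $P$. The right side of the corresponding inequality of $P$ is $H(e_J,0)=h(\circ,J)$.

(R2). Let $F$ be a cell of $K^\delta$ not contained in the boundary, and let $x$ be in its relative interior. Then $x(J)<h(\circ,J)$ for all nontrivial valid outer cuts. The face dual to $F$ is $\tau=\{y:x\in C^\delta(y)\}$.

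For $y\in\tau$, equality holds in~\eqref{eq:weak}, so $\nu_y$ vanishes on the outer layer. Every cut $p$ with $\mu_{y,\one}(p)>0$ therefore has only trivial outer pieces. By Lemma~\ref{lem:pieces}, it is valid and $h^\delta(p)=h(p)$. We conclude that
\begin{equation}\label{eq:equal}
H(y,\one)=H^\delta(y,\one)\qquad\text{for all }y\in\tau.
\end{equation}
The complex of regions $\sigma_T$ refines the complex of domains of $H^\delta(\cdot,\one)$, so $\tau$ is a union of its faces. By~\eqref{eq:equal}, $H(\cdot,\one)$ is affine on $\tau$, so $\tau$ is a single face. For $y$ in the relative interior of $\tau$, we get $\dim C(y)=n-\dim\tau=\dim F$. Moreover, $H(\cdot,\one)\le H^\delta(\cdot,\one)$ with equality at $y$. So every subgradient of the first function at $y$ is a subgradient of the second, which means $C(y)\subseteq C^\delta(y)=F$.

(R3). Take the epigraphs
\[
Q=\{(x,u):x\in P,\ u\ge f(x)\},\qquad Q'=\{(x,u):x\in P^\delta,\ u\ge f^\delta(x)\}.
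\]
Their bounded faces project onto the cells of $K$ and $K^\delta$. The unbounded facets of $Q'$ are given by the facet inequalities of $P^\delta$, which define facets of $Q$ by (R1). The facet over a maximal cell $C^\delta(y)$ is given by $u\ge\langle x,y\rangle-H^\delta(y,\one)$. By the proof of (R2), the cell $C(y)$ is maximal and $H(y,\one)=H^\delta(y,\one)$. So the same inequality defines a facet of $Q$.
\end{proof}

\section{The number of faces}

The insertion also counts the cells of $K^\delta$. Define polynomials $F_a(m)$ in $z$, for $0\le a\le n$ and $m\ge1$, as follows. Put $F_0(m)=1$, and with $u=s(a)$ put
\[
F_a(m)=\begin{cases}
(m+(m-1)z)\,F_{a-1}(m)&\text{if }u=0,\\
m\,F_{a-1}(m+u)+(m-1)z\,F_{a-1}(m+u-1)&\text{if $u>0$ and }a\notin D^-\cup D^+,\\
\sum_{i=1}^{m}F_{a-1}(i+u)+z\sum_{i=1}^{m-1}F_{a-1}(i+u)&\text{if $a$ is in exactly one of }D^-,D^+,\\
(m+(m-1)z)\,F_{a-1}(u+1)&\text{if }a\in D^-\cap D^+.
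\end{cases}
\]

\begin{proposition}\label{prop:count}
The $f$-polynomial $\sum_{F\in K^\delta}z^{\dim F}$ equals $F_n(1)$. In particular, it depends only on $s$, $D^-\cup D^+$ and $D^-\cap D^+$.
\end{proposition}

For $s=(1,\dots,1)$, this invariance goes back to~\cite{PiP}. For general $s$, compare the conjectures in~\cite[Section~4]{PhP}.

\begin{proof}
During the insertion, let a gap \defn{die} when a later node of $D^-$ is inserted to its left, or a later node of $D^+$ to its right. Proposition~\ref{prop:key} says that the gradient of $H^\delta(\cdot,\one)$ jumps exactly when a node crosses a living gap. The living gaps divide the line into \defn{rooms}. Record the room into which each node is inserted. By induction, this record determines the living gaps at each stage, their order, and their positions~\eqref{eq:position}. So each record defines a full-dimensional polyhedron, with at most one lower and one upper inequality per node. These polyhedra are the maximal domains of linearity, and upper covers correspond to upper inequalities that define facets.

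The node $a$ has an upper inequality unless it is inserted into the last room. Suppose it has one. If $s(a)>0$ and $a\notin D^-$, its insertion creates a bounded room to the right of its last gap. If a later node is inserted into this room, the upper inequality of $a$ is the sum of the two inequalities of that node, and defines no facet. In all other cases it defines a facet, by the construction in Lemma~\ref{lem:regions}.

By Theorem~\ref{thm:removal}(1), cells of dimension $d$ therefore correspond to records with $d$ selected nodes, subject to two rules. A selected node is not inserted into the last room. A selected node $a\notin D^-$ with $s(a)>0$ \defn{locks} the room created on its right, and no node enters a locked room.

The last room is never locked. Suppose there are $m$ unlocked rooms and $a$ enters the $i$-th one. Put $\epsilon=1$ if $a$ is selected, which requires $i<m$, and $\epsilon=0$ otherwise. If $u=0$, there are still $m$ unlocked rooms. If $u>0$, their number becomes
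\[
m+u-\epsilon,\qquad i+u,\qquad m-i+1+u-\epsilon,\qquad\text{or}\qquad u+1,
\]
according as $a$ lies in neither set, only in $D^-$, only in $D^+$, or in both. Summing over $i$ and $\epsilon$ gives the recursion.
\end{proof}

\part{The $s$-associahedron}

\section{The $s$-Tamari lattice (background)}

An \defn{$s$-Tamari tree} is an $s$-decreasing tree with $\#_T(c,a)\le\#_T(c,b)$ for all $a<b<c$. These trees form a sublattice of the $s$-weak order~\cite[Theorem~2.2]{CP1}. Its cover relations correspond to the \defn{Tamari-ascents}, which are the pairs $(a,c)$ such that $a$ is the root of a child of $c$ other than the right one~\cite[Theorem~2.25]{CP1}.

Let $A$ be a set of Tamari-ascents of $T$, and put $M(c,a)=\#_T(c,a)+\one_{(a,c)\in A}$. The join $T+A$ of the corresponding covers is given by the transitive closure of $M$~\cite[Lemma~2.2.2]{CP2}. That is, $\#_{T+A}(c,a)$ is the maximum of $M(d_0,d_1)$ over the chains $c=d_0>\dots>d_j=a$ with all $M(d_i,d_{i+1})>0$, and is zero if there is no such chain. The pure intervals $[T,T+A]$ of the $s$-Tamari lattice are the faces of $\Asso(s)$.

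\section{The $s$-associahedron by removing facets}

From now on, let $\delta=(\{b:s(b)>0\},\varnothing)$.

\begin{theorem}\label{thm:asso}
Let $h$ be admissible.
\begin{enumerate}
\item The $s$-Tamari trees label distinct vertices of $K^\delta$. The cells all of whose vertices are labeled in this way are exactly the faces of $\Asso(s)$.
\item If $s(i)>0$ for all $i\ge2$, then $K^\delta$ realizes $\Asso(s)$. It is the subdivision of the associahedron
\[
P^\delta=\{x\in V:x(I)\le h(\circ,I)\text{ for all intervals }I\subseteq[n]\}
\]
induced by
\[
f^\delta(x)=\sum_{(k,t)\in\Lambda}\ \max_{1\le j\le k}\Bigl(x_j+\dots+x_{k-1}-h\bigl((k,t),\{j,\dots,k-1\}\bigr)\Bigr).
\]
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:congruence}, the quotient by $\equiv_\delta$ is the subposet $\cB$ of trees with $\#_T(c,a)\le\#_T(c,b)$ for all $a<b<c$ such that $s(b)>0$. It contains the $s$-Tamari lattice. The next lemma is needed only when $s$ has zeros.

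\begin{lemma}\label{lem:tamari}
Let $T$ be an $s$-Tamari tree and $A$ a set of Tamari-ascents of $T$. Every $U\in\cB$ with $T\wole U\wole T+A$ is an $s$-Tamari tree.
\end{lemma}

\begin{proof}
Otherwise, there are $a<b<c$ with $r:=\#_U(c,a)>\#_U(c,b)$, and we may take $b=a+1$. Since $U\in\cB$, we have $s(b)=0$.

Let $b<d<c$. If $s(d)>0$, then $\#_U(c,d)\ge r>\#_U(c,b)$, so $\#_U(d,b)=0$ by transitivity. This also holds if $s(d)=0$. Since $T\wole U$ is an $s$-Tamari tree, we obtain
\[
\#_T(d,a)=\#_T(d,b)=0\quad\text{for }b<d<c,\qquad\text{and}\qquad\#_T(c,a)\le\#_T(c,b)<r.
\]
As $\#_{T+A}(c,a)\ge r$, there is a chain $c=d_0>\dots>d_j=a$ as above with $M(d_0,d_1)\ge r$. Put $d=d_{j-1}$. Then $d>b$, because $s(b)=0$. If $d<c$, then $M(d,a)>0=\#_T(d,a)=\#_T(d,b)$. If $d=c$, then $M(c,a)\ge r$ forces $\#_T(c,a)=\#_T(c,b)=r-1$. In both cases,
\[
(a,d)\in A\qquad\text{and}\qquad\#_T(d,b)=\#_T(d,a)<s(d).
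\]
The child of $d$ with root $a$ cannot contain the larger node $b$. So $b$ is not a descendant of $d$, and lies to its left. The lowest common ancestor $d'$ of $b$ and $d$ then satisfies $\#_T(d',b)<\#_T(d',d)=\#_T(d',a)$. This is impossible in an $s$-Tamari tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asso}]
By Theorem~\ref{thm:removal}, the cells of $K^\delta$ are the pure intervals of $\cB$. The join of $s$-Tamari trees is the same in the $s$-Tamari lattice, in the $s$-weak order, and hence in $\cB$. By Lemma~\ref{lem:tamari} with $|A|=1$, cover relations of the $s$-Tamari lattice are cover relations of $\cB$. By the same lemma, every face of $\Asso(s)$ is then a pure interval of $\cB$. Conversely, a pure interval of $\cB$ consisting of $s$-Tamari trees is an interval of the $s$-Tamari lattice whose top is the join of its atoms. This proves (1).

If $s(i)>0$ for all $i\ge2$, then $\cB$ is the $s$-Tamari lattice, so $K^\delta$ realizes $\Asso(s)$. Apart from $1$, which plays no role, the breaks of a cut $(\lambda,J)$ of level $k$ are the elements of $[k-1]\setminus J$. So an outer cut is valid if and only if $J$ is an interval, and an inner cut is valid if and only if $J\cup\{k\}$ is an interval. This gives the formulas. Finally, the restriction of $h$ to the outer layer is admissible for $(1,\dots,1)$. Applying the result to that composition shows that $P^\delta$ is an associahedron.
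\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:explicit} and Theorem~\ref{thm:realization}, root realizations exist, and each is a translate of the subdivision $K$ given by an admissible height function. Statement (3) is Theorem~\ref{thm:removal}. Statements (1) and (2) follow by combining it with Theorem~\ref{thm:asso}.
\end{proof}

\begin{example}\label{ex:asso}
In Example~\ref{ex:perm}, the cuts that are not valid are $(\circ,\{1,3\})$ and $((3,1),\{1\})$. So we delete the inequality $x_2\ge-6$ from $P$ and the term $x_1-7$ from $f$. The result is on the right of Figure~\ref{fig}. Proposition~\ref{prop:count} gives its $f$-polynomial $12+16z+5z^2$, in agreement with~\cite{CP2}.
\end{example}

\begin{remark}
When $s$ has zeros, passing to a subcomplex cannot be avoided in general. For instance, $\Asso(0,0,2)$ is a square with two pendant edges~\cite{CP2}, so it does not subdivide any polytope. Similarly, statement (3) of the Main Theorem does not extend to all lattice quotients, since this already fails for $s=(1,\dots,1)$~\cite[Theorem~1]{APR}. We have not classified, for general $s$, the quotients that can be obtained by removing facets.
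\end{remark}

\end{document}
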